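\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\BndEnt}{BndEnt}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
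\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Kud\=o-continuity and entropy spectra]{A characterization of Kud\=o-continuity, and a boundary entropy spectrum which is not closed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a function on the space of sub-$\sigma$-algebras of a probability space is Kud\=o-continuous if and only if it is increasing and strongly continuous. This answers a question of Bj\"orklund, Hartman and Oppelmayer, and gives the optimal form of their continuity theorem: the $\Phi$-entropy of a density is Kud\=o-continuous exactly when it is finite. In particular, Furstenberg entropy is Kud\=o-continuous on $\mu$-boundaries whenever the Poisson boundary has finite entropy. We then show that its range need not be closed, even for a finitely supported random walk on a finitely generated group.
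\end{abstract}

\maketitle

\section{Introduction}

\subsection{The goal of the paper}
A sequence of sub-$\sigma$-algebras may have no strongly convergent subsequence, but it always has upper and lower limits in the sense of Kud\=o \cite{Kudo}. Bj\"orklund, Hartman and Oppelmayer \cite{BHO} showed that, under smoothness and moment assumptions, entropy functionals are semicontinuous along these limits. They called this property Kud\=o-continuity, asked how far it is from ordinary continuity, and applied it to entropy spectra of random walks.

Our first goal is to answer their question, and to replace the assumptions in their continuity theorem by a necessary and sufficient one. Our second goal, which takes up most of the paper, is to decide whether the entropies of the boundaries of a random walk must form a closed set. We show that they need not.

\subsection{Entropy and asymptotic second order domination}
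Let $(X,\cB_X,\xi)$ be a probability space with $L^1(X,\xi)$ separable, and let $\cP$ be its set of probability densities. For $f\in\cP$ and $t\ge0$, put
\[
\alpha_f(t)=\int_t^\infty\xi(\{f\ge\tau\})\,d\tau=\int_X(f-t)_+\,d\xi .
\]
Following \cite{BHO}, we call $f$ an \emph{upper limit} of $(f_n)$ if $\varlimsup_n\alpha_{f_n}\le\alpha_f$ pointwise, and a \emph{lower limit} if $\alpha_f\le\varliminf_n\alpha_{f_n}$ pointwise.

Throughout, $\Phi$ is an arbitrary real convex function on $(0,\infty)$ with $\Phi(1)=0$, extended by $\Phi(0)=\Phi(0^+)\in(-\infty,\infty]$. We write $\Ent^\Phi_\xi(f)=\int\Phi(f)\,d\xi\in[0,\infty]$, and omit $\Phi$ from the notation when $\Phi(t)=t\log t$.

\begin{theorem}\label{thm_dom}
Let $f,f_n\in\cP$ and set $\Delta=\lim_{T\to\infty}\varlimsup_n\int_X(\Phi(f_n)-T)_+\,d\xi$.
\begin{enumerate}
\item[(i)] If $f$ is a lower limit of $(f_n)$, then $\Ent^\Phi_\xi(f)\le\varliminf_n\Ent^\Phi_\xi(f_n)$.
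\item[(ii)] If $f$ is an upper limit of $(f_n)$, then $\varlimsup_n\Ent^\Phi_\xi(f_n)\le\Ent^\Phi_\xi(f)+\Delta$.
\item[(iii)] If $f$ is both, then equality holds in \textup{(ii)}.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.2]{BHO}. There $\Phi$ is of class $C^2$, further conditions are placed on $\Phi$ and on the densities, and (ii) is proved when $\int_1^\infty t^{-\beta}\Phi''(t)\,dt$ and $\sup_n\int f_n^{1+\beta}\,d\xi$ are finite for some $\beta>0$. These assumptions give $\Phi(t)=o(t^{1+\beta})$, and hence $\Delta=0$.

\subsection{A characterization of Kud\=o-continuity}
Let $\fS$ be the set of sub-$\sigma$-algebras of $\cB_X$ modulo null sets. We say that $\cA_n\to\cA$ \emph{strongly} if $\bE_{\cA_n}f\to\bE_\cA f$ in $L^1$ for every $f\in L^1$. We call $\cA$ an \emph{upper}, respectively \emph{lower}, \emph{Kud\=o-limit} of $(\cA_n)$ if, for all $f\in L^1$,
\[
\varlimsup_n\|\bE_{\cA_n}f\|_1\le\|\bE_\cA f\|_1,\qquad\text{respectively}\qquad\|\bE_\cA f\|_1\le\varliminf_n\|\bE_{\cA_n}f\|_1 .
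\]
There is a smallest upper Kud\=o-limit $\cA^+$ and a largest lower one $\cA^-$ \cite{Kudo}. A function $F:\fS\to[0,\infty]$ is \emph{upper Kud\=o-continuous} if $\varlimsup_nF(\cA_n)\le F(\cA^+)$ for every sequence, \emph{lower Kud\=o-continuous} if $F(\cA^-)\le\varliminf_nF(\cA_n)$ for every sequence, and \emph{Kud\=o-continuous} if it is both. The next theorem answers the question in \cite[Remark 1.7]{BHO}.

\begin{theorem}\label{thm_char}
\leavevmode
\begin{enumerate}
\item[(i)] $\cA$ is an upper Kud\=o-limit of $(\cA_n)$ if and only if there are $\cC_n\supset\cA_n$ with $\cC_n\to\cA$ strongly.
\item[(ii)] $\cA$ is a lower Kud\=o-limit of $(\cA_n)$ if and only if there are $\cC_n\subset\cA_n$ with $\cC_n\to\cA$ strongly.
\item[(iii)] A function $F:\fS\to[0,\infty]$ is upper (lower) Kud\=o-continuous if and only if it is increasing and upper (lower) semicontinuous for strong convergence.
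\end{enumerate}
\end{theorem}

For $\rho\in\cP$, let $H^\Phi_\rho(\cA)=\Ent^\Phi_\xi(\bE_\cA\rho)$. We obtain the optimal version of \cite[Theorem 1.8 and Corollary 1.10]{BHO}.

\begin{theorem}\label{thm_ent}
For every $\rho\in\cP$, the function $H^\Phi_\rho$ is lower Kud\=o-continuous. If $\Phi(\rho)<\infty$ almost everywhere, as is automatic when $\Phi(0)<\infty$, then the following are equivalent:
\begin{enumerate}
\item[(a)] $H^\Phi_\rho$ is Kud\=o-continuous;
\item[(b)] $H^\Phi_\rho$ is strongly continuous;
\item[(c)] $\Ent^\Phi_\xi(\rho)<\infty$.
\end{enumerate}
\end{theorem}

\subsection{Averaged entropy and strong convergence}
Let $(T,\eta)$ be a probability space, let $(\rho_t)_{t\in T}$ be a jointly measurable family in $\cP$, and put $h_\eta(\cA)=\int_TH_{\rho_t}(\cA)\,d\eta(t)$. We call the family \emph{total} if the functions $\int_T\psi(t)\rho_t\,d\eta(t)$, with $\psi\in L^\infty(T,\eta)$, are dense in $L^1(X,\xi)$.

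\begin{theorem}\label{thm_av}
Suppose that $h_\eta(\cB_X)<\infty$. Then $h_\eta$ is Kud\=o-continuous. If $\cA$ is an upper or a lower Kud\=o-limit of $(\cA_n)$, then
\[
\varlimsup_n\int_T\|\bE_\cA\rho_t-\bE_{\cA_n}\rho_t\|_1^2\,d\eta(t)\le2\varlimsup_n|h_\eta(\cA)-h_\eta(\cA_n)| .
\]
If in addition the family is total, then $\cA_n\to\cA$ strongly if and only if $h_\eta(\cA_n)\to h_\eta(\cA)$.
\end{theorem}

In \cite[Theorems 1.12, 1.14 and 1.15]{BHO}, each $\rho_t$ is bounded away from $0$ and $\infty$, and the convergence criterion is proved when $\cA$ is an upper Kud\=o-limit or is trivial.

\subsection{The entropy spectrum of a random walk}
Let $G$ be a locally compact second countable group, and let $\mu$ be a probability measure on $G$ such that $\eta_\mu=\sum_{k\ge1}2^{-k}\mu^{*k}$ is equivalent to Haar measure. For discrete $G$, this says that $\mu$ is \emph{generating}: its support generates $G$ as a semigroup. Let $(B,\nu)$ be the Poisson boundary. A \emph{$\mu$-boundary} is a $G$-factor $(Y,\nu_Y)$ of $(B,\nu)$, which we identify with a $G$-invariant sub-$\sigma$-algebra $\cA\subset\cB_B$. Its Furstenberg entropy is
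\[
h(\cA)=\int_G\int_Y-\log\frac{dg^{-1}\nu_Y}{d\nu_Y}\,d\nu_Y\,d\mu(g).
\]

\begin{corollary}\label{cor_bnd}
Suppose that $h(\cB_B)<\infty$, and let $\cA_n$ and $\cA$ be $\mu$-boundaries. If $\cA$ is an upper Kud\=o-limit of $(\cA_n)$, then $\varlimsup_nh(\cA_n)\le h(\cA)$. If it is a lower one, then $h(\cA)\le\varliminf_nh(\cA_n)$. In either case, $\cA_n\to\cA$ strongly if and only if $h(\cA_n)\to h(\cA)$.
\end{corollary}

Thus \cite[Theorems 1.16 and 1.18]{BHO} need neither compact support nor bounded Radon--Nikodym derivatives. Finite entropy cannot be omitted; see Remark \ref{rem_inf}.

The \emph{boundary entropy spectrum} $\BndEnt(G,\mu)$ is the set of entropies of all $\mu$-boundaries. It can be an interval or a Cantor set \cite{BHO3}, and for many random walks on free groups and surface groups it contains an interval starting at $0$ \cite{DF}; see also \cite{BO}. Continuity of $h$ suggests that it might always be closed. Our last theorem shows that this is not so.

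\begin{theorem}\label{thm_spec}
There exist a finitely generated group $\Gamma$, a finitely supported generating probability measure $\mu$ on $\Gamma$, and numbers $h_1<h_2$ such that
\[
\BndEnt(\Gamma,\mu)\cap[h_1-1,h_2+1]=(h_1,h_2].
\]
In particular, $\BndEnt(\Gamma,\mu)$ is not closed, and the space of $\mu$-boundaries is not compact for strong convergence.
\end{theorem}

\begin{remark}
The preprint \cite[Theorem D and its corollary]{Dodds} states that the space of $\mu$-boundaries is compact, and the spectrum closed, whenever $\Gamma$ is countable and $\mu$ has finite Shannon entropy. The proof uses the compactness of all of $\fS$, quoted from \cite{BT}, which conflicts with \cite[Example 3.1]{Kudo}. Theorem \ref{thm_spec} shows that both conclusions fail. Our measure is not symmetric, and we do not know whether a symmetric example exists.
\end{remark}

The group $\Gamma$ is a lamplighter group whose lamps contain an infinite Heisenberg group. We show that a boundary with entropy near $h_2$ can only forget an isotropic subspace of each lamp. This subspace may depend equivariantly on a point in the boundary of a free group, a feature reminiscent of the Poisson bundles of \cite{Bowen,BZ}. To reach the entropy $h_1$, it would have to encode an equivariant proper two-colouring of a tree. Such colourings exist up to arbitrarily small errors, but not exactly.

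Statement numbers in \cite{BHO} refer to the preprint. The full texts of its journal version \cite{BHO2} and of \cite{BO} were not available to us for comparison.

\section{Preliminaries}

\subsection{The space of information}
Since $L^1$ is separable, strong convergence on $\fS$ is metrizable. We shall use that $\cA\subset\cC$ if and only if $\|\bE_\cA f\|_1\le\|\bE_\cC f\|_1$ for all $f\in L^1$ \cite[Theorem 3.1]{Kudo}. In particular, $\cA^+=\cA^-=\cA$ if $\cA_n\to\cA$ strongly.

The function $\Psi(t)=\Phi(t)-\Phi'_+(1)(t-1)$ is convex, and continuous from $[0,\infty)$ to $[0,\infty]$. It satisfies $\Ent_\xi^\Psi=\Ent_\xi^\Phi$ on $\cP$.

\subsection{Random walks on countable groups}\label{ss_rw}
We write $H(\cdot\mid\cdot)$ and $I(\cdot\,;\cdot\mid\cdot)$ for conditional Shannon entropy and mutual information. By Kraft's inequality, a random word of length $T$ in $k$ letters has entropy at most
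\begin{equation}\label{eq_word}
(\E T+1)\log(k+1).
\end{equation}

Let $\mu$ be a finitely supported generating measure on a group $\Gamma$, and let $w_n=g_1\cdots g_n$ be the random walk. Its limit point $b$ in a $\mu$-boundary has the property that $w_n^{-1}b$ has the law of $b$ and is independent of $g_1,\dots,g_n$. We use the following standard facts; see \cite{KV} and \cite[Section 4]{Kai}.
\begin{enumerate}
\item[(F1)] For every $\mu$-boundary $\cF$, we have $h(\cF)=I(g_1;\cF)$.
\item[(F2)] A $\mu$-boundary is the Poisson boundary if and only if $H(w_n\mid b)=o(n)$.
\item[(F3)] If $N$ is normal in $\Gamma$, the $N$-invariant sets in the Poisson boundary form the Poisson boundary of the projected walk on $\Gamma/N$.
\item[(F4)] The Poisson boundary of simple random walk on a non-abelian free group is the space of infinite reduced words, with the uniform measure.
\end{enumerate}

\section{Proof of Theorem \ref{thm_dom}}

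Let $\Phi''$ be the distributional second derivative, a positive measure on $(0,\infty)$. Taylor's formula reads
\[
\Psi(x)=\int_{(0,1]}(t-x)_+\,\Phi''(dt)+\int_{(1,\infty)}(x-t)_+\,\Phi''(dt).
\]
Since $\int(t-f)_+\,d\xi=\alpha_f(t)+t-1$, we get the classical representation
\begin{equation}\label{eq_rep}
\Ent_\xi^\Phi(f)=\int_{(0,\infty)}\big(\alpha_f(t)-(1-t)_+\big)\,\Phi''(dt),
\end{equation}
with a non-negative integrand. Fatou's Lemma now gives (i).

Let $f$ be an upper limit of $(f_n)$. As $\alpha_f(t)\to0$ for $t\to\infty$, the sequence $(f_n)$ is uniformly integrable. Hence $\Delta$ does not change if $\Phi$ is replaced by $\Psi$. Moreover, every subsequence of $(f_n)$ has a further subsequence which converges in law to some $g\ge0$ of mean one, with $\alpha_g\le\alpha_f$. By \eqref{eq_rep}, the mean of $\Psi(g)$ is at most $\Ent^\Phi_\xi(f)$. Write
\[
\Ent^\Phi_\xi(f_n)=\int\min(\Psi(f_n),T)\,d\xi+\int(\Psi(f_n)-T)_+\,d\xi .
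\]
Since $\min(\Psi,T)$ is bounded and continuous, the limit superior of the first term is at most $\Ent^\Phi_\xi(f)$. Letting $T\to\infty$ proves (ii). In case (iii) we have $\alpha_g=\alpha_f$, so $g$ has the law of $f$. The first term then converges to $\int\min(\Psi(f),T)\,d\xi$, and letting $T\to\infty$ gives equality. \qed

\section{Proofs of Theorems \ref{thm_char}, \ref{thm_ent} and \ref{thm_av}}

\subsection{Proof of Theorem \ref{thm_char}}
The ``if'' parts of (i) and (ii) hold because $\|\bE_\cC f\|_1$ increases with $\cC$. For the converses, choose sets $A^1,A^2,\dots$ which generate $\cA$ modulo null sets, and let $\cD_k=\sigma(A^1,\dots,A^k)$. Then $\cD_k\to\cA$ strongly.

Suppose that $\cA$ is an upper Kud\=o-limit. As noted in \cite[Proposition 6.2]{BHO}, $\bE_\cA f=0$ implies $\|\bE_{\cA_n}f\|_1\to0$. For such $f$ we also have $\bE_\cA(f1_D)=0$ for each atom $D$ of $\cD_k$. Since $\bE_{\cA_n\vee\cD_k}f=\bE_{\cA_n}(f1_D)/\bE_{\cA_n}(1_D)$ on $D$, we get, for fixed $k$,
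\[
\|\bE_{\cA_n\vee\cD_k}f\|_1=\sum_D\|\bE_{\cA_n}(f1_D)\|_1\longrightarrow0 .
\]
Let $(f_l)$ be dense in the kernel of $\bE_\cA$. If $k(n)\to\infty$ slowly enough, then $\cC_n=\cA_n\vee\cD_{k(n)}$ satisfies $\max_{l\le k(n)}\|\bE_{\cC_n}f_l\|_1\to0$. So $\bE_{\cC_n}f\to0$ for every $f$ in the kernel. If instead $f$ is $\cA$-measurable, then $\|\bE_{\cC_n}f-f\|_1\le2\|\bE_{\cD_{k(n)}}f-f\|_1\to0$. Hence $\cC_n\to\cA$, which proves (i).

Suppose that $\cA$ is a lower Kud\=o-limit. By \cite[Theorem 3.2]{Kudo}, there are $A^l_n\in\cA_n$ with $\xi(A^l\triangle A^l_n)\to0$ for each $l$. For fixed $k$, the atoms of $\cD_{k,n}=\sigma(A^1_n,\dots,A^k_n)$ converge in measure to the corresponding, possibly null, atoms of $\cD_k$. Thus $\cD_{k,n}\to\cD_k$ strongly. By metrizability, $\cC_n=\cD_{k(n),n}\to\cA$ if $k(n)\to\infty$ slowly enough. This proves (ii).

If $F$ is increasing and upper semicontinuous, apply (i) to $\cA^+$ to get $\varlimsup F(\cA_n)\le\varlimsup F(\cC_n)\le F(\cA^+)$. The lower case follows in the same way from (ii). Conversely, upper (lower) Kud\=o-continuity clearly implies upper (lower) semicontinuity. Finally, if $\cA\subset\cC$, the sequence $\cA,\cC,\cA,\cC,\dots$ has $\cA^-=\cA$ and $\cA^+=\cC$. Either half of Kud\=o-continuity therefore gives $F(\cA)\le F(\cC)$. \qed

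\subsection{Proof of Theorem \ref{thm_ent}}
By Jensen's inequality, $H^\Phi_\rho$ is increasing. If $\cA_n\to\cA$ strongly, then $\bE_{\cA_n}\rho\to\bE_\cA\rho$ in measure, so $H_\rho^\Phi$ is lower semicontinuous by Fatou's Lemma. Theorem \ref{thm_char} gives the first assertion, and the equivalence of (a) and (b).

Under (c), the bound $0\le\Psi(\bE_{\cA_n}\rho)\le\bE_{\cA_n}\Psi(\rho)$ shows that the functions $\Psi(\bE_{\cA_n}\rho)$ are uniformly integrable. So (b) follows from Vitali's Theorem. If (c) fails, let $\cA_n$ be generated by all measurable subsets of $E_n=\{\Psi(\rho)>n\}$. Since $\xi(E_n)\to0$, this sequence converges to the trivial $\sigma$-algebra, where $H^\Phi_\rho$ vanishes. But $H^\Phi_\rho(\cA_n)\ge\int_{E_n}\Psi(\rho)\,d\xi=\infty$, so (b) fails. \qed

\subsection{Proof of Theorem \ref{thm_av}}
The function $h_\eta$ is increasing, and it is continuous by Theorem \ref{thm_ent} and dominated convergence. Hence it is Kud\=o-continuous. For $\cC\subset\cC'$ and $\Ent_\xi(\rho)<\infty$, Pinsker's inequality gives
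\[
H_\rho(\cC')-H_\rho(\cC)=\int\bE_{\cC'}\rho\,\log\frac{\bE_{\cC'}\rho}{\bE_\cC\rho}\,d\xi\ge\tfrac12\|\bE_{\cC'}\rho-\bE_\cC\rho\|_1^2 .
\]
Theorem \ref{thm_char} provides $\cC_n\to\cA$ with $\cC_n$ comparable to $\cA_n$, so
\[
\int_T\|\bE_{\cC_n}\rho_t-\bE_{\cA_n}\rho_t\|_1^2\,d\eta(t)\le2|h_\eta(\cC_n)-h_\eta(\cA_n)| .
\]
Replacing $\cC_n$ by $\cA$ changes both sides by $o(1)$, which proves the stated inequality. If its right hand side is zero, then $\bE_{\cA_n}f\to\bE_\cA f$ for every $f=\int\psi(t)\rho_t\,d\eta(t)$. For a total family, this is strong convergence. \qed

\subsection{Proof of Corollary \ref{cor_bnd}}
As in \cite{BHO}, take $(T,\eta)=(G,\eta_\mu)$ and $\rho_g=dg\nu/d\nu$. For invariant $\cA$, the function $\bE_\cA\rho_g$ is the Radon--Nikodym derivative on the factor. The cocycle identity gives $\int H_{\rho_g}(\cA)\,d\mu^{*k}(g)=kh(\cA)$, so $h_\eta(\cA)=2h(\cA)$. The family is total by the Hahn--Banach Theorem, because the Poisson transform is injective. Now apply Theorem \ref{thm_av}. \qed

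\begin{remark}\label{rem_inf}
Let $G$ be a countable direct sum of free groups of rank two. Let $\mu=\sum_{n\ge1}2^{-n}\mu_n$, where $\mu_n$ is the law of $2^n$ steps of lazy simple random walk in the $n$-th summand. The boundaries of the summands are independent, so they converge strongly to the trivial boundary. Yet they all have the same positive entropy.
\end{remark}

\section{Proof of Theorem \ref{thm_spec}}

\subsection{The measured group}
The construction depends on a prime $p\equiv3\pmod4$, $p\ge7$, and an even integer $M\ge2$. An \emph{absolute} constant depends on neither.

Let $\Lambda$ be the free group on $s_1,s_2$, and let $\lambda$ be the uniform measure on its boundary $\partial\Lambda$. Let $V=\bigoplus_{q\in\Lambda}P_q$, where each $P_q$ is a copy of the plane $\bF_p^2$. The group $\Lambda$ acts on $V$ by left translation. It preserves the alternating bilinear map $\omega=(\omega_0,\omega_1):V\times V\to\bF_p^2$ given by
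\begin{align*}
\omega_0(v,w)&=\sum_q\det\big(v(q),w(q)\big),\\
\omega_1(v,w)&=\sum_q\sum_{s\in\{s_1,s_2\}}\big(v(q)\cdot w(qs)-w(q)\cdot v(qs)\big),
\end{align*}
where the dot is the standard scalar product. Let $L=V\times\bF_p^2\times\{\pm1\}$, with the multiplication
\[
(v,c,\eps)(v',c',\eps')=\big(v+\eps v',\,c+c'+\eps\,\omega(v,v'),\,\eps\eps'\big).
\]
This is the Heisenberg group of $\omega$, extended by the automorphism $(v,c)\mapsto(-v,c)$. It has the finite subgroups
\[
D=\{0\}\times\bF_p^2\times\{\pm1\}\quad\subset\quad U=P_e\times\bF_p^2\times\{\pm1\},
\]
and $\Lambda$ acts on it through the first coordinate, fixing $D$ pointwise.

Put $Q=\Lambda\times\bZ$. We call $(q,i)\in Q$ a \emph{site} of \emph{level} $i$. Let $Q$ act on $N=\bigoplus_{i\in\bZ}L$ by $((q,j)\zeta)_i=q\zeta_{i-j}$, and set
\[
\Gamma=N\rtimes Q .
\]
Write $j:\Gamma\to\bZ$ for the level homomorphism, and $t=(e,1)\in Q$. Let $\bar\mu$ be uniform on the eight elements of $\{s_1^{\pm1},s_2^{\pm1}\}\times\{M,-1\}$. Let $\mu$ be the law of $ux$, where $x$ has law $\bar\mu$, and $u$ is independent of $x$ and uniform on the subgroup $U\times D^{M-1}\subset N$ placed at the levels $0,\dots,M-1$.

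Any level can be reached by arbitrarily long products of $\bar\mu$-steps of either parity, since one can insert $M+1$ steps of total level zero. Hence $\bar\mu$ is generating. The conjugates of $U$ generate $N$, so $\mu$ is a finitely supported generating measure.

\subsection{The Poisson boundary}
Write $w_n=\zeta^{(n)}x_n$, with $\zeta^{(n)}\in N$ and $x_n=(q_n,j_n)$. Then $(q_n)$ is simple random walk on $\Lambda$, and it converges to a point $z\in\partial\Lambda$. The walk $(j_n)$ is independent of it and has drift
\[
d=(M-1)/2 .
\]
Let $T_n$ be the last time $k$ with $j_k<n$, or $0$ if there is none. By Hoeffding's inequality, as $n\to\infty$,
\begin{equation}\label{eq_times}
\E T_n\sim\sum_{k\ge0}\Pb(j_k<n)\sim\sum_{k\ge0}\Pb(j_k<n)^{1/2}\sim n/d .
\end{equation}
The step $g_{k+1}$ only changes the levels in $[j_k,j_k+M)$. So $\zeta^{(n)}$ converges pointwise to a configuration $\zeta\in L^\bZ$ which is trivial at all sufficiently negative levels. The pair $b=(\zeta,z)$ defines a $\mu$-boundary $(B,\nu)$, on which $N$ acts by left multiplication of $\zeta$.

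We write $\zeta_i=(\phi_i,c_i,\eps_i)$, $\bx=(x_k)_{k\ge0}$ and $R=\{x_k:k\ge0\}$. For a configuration or a set of sites, the subscripts $i$ and $<n$ denote its parts at level $i$ and below level $n$. Thus $R_i\subset\Lambda$ is finite, and we put $V(R_i)=\bigoplus_{q\in R_i}P_q$.

Let $K\cong\bF_p((t))^2\times\bF_2((t))$ be the locally compact abelian group of configurations in $D^\bZ$ which are trivial at all sufficiently negative levels. Let $K_0$ be the compact open subgroup of those supported on $[0,\infty)$. The group $K$ acts freely on $B$ by right multiplication. This action commutes with $N\rtimes\Lambda$, and $t(bk)=(tb)(tk)$.

\begin{lemma}\label{lem_poi}
\leavevmode
\begin{enumerate}
\item[(i)] Given $\bx$, the $\phi_i$ are independent and uniform on $V(R_i)$. The measure $\nu$ is $K_0$-invariant.
\item[(ii)] $(B,\nu)$ is the Poisson boundary of $(\Gamma,\mu)$.
\item[(iii)] Every $N$-invariant function on $B$ is a function of $z$. The words of even length act ergodically on $\partial\Lambda$. In particular, $N\rtimes\Lambda$ is ergodic on $B$.
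\end{enumerate}
\end{lemma}

\begin{proof}
Given $\bx$, the $\zeta_i$ are independent. Each is a product of independent uniform elements of finite subgroups: one of $q_kU$ for each $k$ with $j_k=i$, and one of $D$ for each $k$ with $j_k<i<j_k+M$. Hence $\phi_i$ is a sum of independent uniform elements of the planes $P_{q_k}$ with $j_k=i$, taken with signs independent of these elements. For $i\ge0$ the product is non-empty, and the law of its last factor is right $D$-invariant. This proves (i).

By (F2) and (F4), we have $H(x_n\mid z)\le H(q_n\mid z)+\log(n+1)=o(n)$. So $\partial\Lambda$ is the Poisson boundary of $(Q,\bar\mu)$. Let $r=\lfloor\sqrt n\rfloor$. With probability $1-o(1)$, we have $j_k\le j_n-M$ for all $k<n-r$, and $j_k\ge j_n$ for all $k\ge n+r$. On this event, $w_n$ is determined by $\zeta$, $x_n$ and $g_{n-r+1},\dots,g_{n+r}$. Indeed, the levels $\ge j_n$ of $\zeta^{(n)}$ are produced by the first $r$ of these steps, and the other levels are obtained from $\zeta$ by undoing the last $r$. Therefore
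\[
H(w_n\mid b)\le H(x_n\mid z)+\log2+(2r+o(n))\log|\supp\mu|=o(n),
\]
which proves (ii). For (iii), apply (F3) to $N\subset\Gamma$ and to the even subgroup of $\Lambda$.
\end{proof}

Consider the $\mu$-boundaries
\[
\cZ=\sigma(z),\qquad\cX=\sigma(\phi_i:i\in\bZ),\qquad\cY=\sigma(\phi_i,c_i:i\in\bZ).
\]
By (i), the sites with $\phi_i(q)\ne0$ form an infinite subset of $R$, and their $\Lambda$-coordinates converge to $z$. Thus $\cZ\subset\cX\subset\cY\subset\sigma(\zeta)=\cB_B$.

\subsection{An entropy formula}

\begin{lemma}\label{lem_rate}
Let $\cF$ be a $\mu$-boundary and, for $i\in\bZ$, let $y_i$ be an $\cF\vee\sigma(\zeta_i)$-measurable random variable. Suppose that the $\sigma$-algebras $\cG_n=\cF\vee\sigma(y_{<n})$ satisfy $g\cG_n=\cG_{n+j(g)}$ for all $g\in\Gamma$. Then $\cG=\bigvee_n\cG_n$ is a $\mu$-boundary, and
\[
h(\cG)-h(\cF)=\lim_{n\to\infty}\frac dn\,H(y_{<n}\mid\cF).
\]
\end{lemma}

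\begin{proof}
The numbers $a_n=H(y_{<n}\mid\cF)\le H(\zeta_{<n})$ increase with $n$. The first $T_n+1$ steps determine $\zeta_{<n}$, so \eqref{eq_word} and \eqref{eq_times} show that $a_n$ is finite, and $O(n)$ as $n\to\infty$. Given $g_1=g$, the point $b$ has law $g\nu$, under which the conditional entropy of $\cG_n$ given $\cF$ equals $a_{n-j(g)}$. Hence
\[
I(g_1;\cG_n\mid\cF)=a_n-\tfrac12(a_{n-M}+a_{n+1}).
\]
By (F1) and martingale convergence, the left side tends to $\gamma=h(\cG)-h(\cF)$. Summing from $1$ to $n$, we obtain
\[
a_{n-M+1}+\dots+a_n=a_{n+1}+2\gamma n+o(n).
\]
The left side lies between $Ma_{n-M+1}$ and $Ma_n$. So both $\varlimsup a_n/n$ and $\varliminf a_n/n$ solve $M\alpha=\alpha+2\gamma$, and thus equal $\gamma/d$.
\end{proof}

For a $\mu$-boundary $\cF$, we apply the lemma with $y_i=\phi_i$ and define
\begin{equation}\label{eq_delta}
\delta(\cF):=h(\cF\vee\cX)-h(\cF)=\lim_n\frac dn\,H(\phi_{<n}\mid\cF).
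\end{equation}
This is decreasing in $\cF$. By \eqref{eq_word} we have
\begin{equation}\label{eq_R}
H(R_{<n})\le(\E T_n+1)\log9,
\end{equation}
and $H(\phi_{<n}\mid R_{<n})\le(\E T_n+1)\log p^2$. Therefore
\begin{equation}\label{eq_deltabound}
0\le\delta(\cF)\le\log(9p^2).
\end{equation}
It is important that this bound does not depend on $M$.

\subsection{Three propositions}
A \emph{field} is a measurable map $W$ from $\partial\Lambda$ to the set of subspaces of $V$, with $W(qz)=qW(z)$ almost everywhere for all $q\in\Lambda$. It is \emph{isotropic} if $\omega$ vanishes on $W(z)\times W(z)$ for almost every $z$. Since $N$ acts on $\phi_i$ by the maps $\phi_i\mapsto v\pm\phi_i$, every field defines a $\mu$-boundary
\[
\cX_W=\sigma\big(\phi_i+W(z):i\in\bZ\big)\subset\cX .
\]
Note that $W(z)$, being determined by any of its cosets, is $\cX_W$-measurable.

\begin{proposition}\label{prop_gap}
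We have $h(\cY)=h(\cX)+2d\log p$. Every $\mu$-boundary $\cG\supset\cX$ other than $\cY$ satisfies $|h(\cG)-h(\cY)|\ge d\log2$.
\end{proposition}

\begin{proposition}\label{prop_iso}
Every $\mu$-boundary $\cF$ with $\cF\vee\cX=\cY$ contains $\cX_W$ for some isotropic field $W$. Conversely, for every isotropic field $W$, there is a $\mu$-boundary $\cF$ with $\cF\vee\cX=\cY$ and $\delta(\cF)=\delta(\cX_W)$.
\end{proposition}

\begin{proposition}\label{prop_open}
There is an absolute constant $p_0$ such that, if $p\ge p_0$, then for some $\delta_*>0$,
\[
\{\delta(\cX_W):W\text{ is an isotropic field}\}=[0,\delta_*).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm_spec} assuming Propositions \ref{prop_gap}--\ref{prop_open}]
Fix $p\ge p_0$, and then choose $M$ so that $d\log2>2\log(9p^2)+1$. Put $h_2=h(\cY)$ and $h_1=h_2-\delta_*$. If $\cF\vee\cX=\cY$, then $h(\cF)=h_2-\delta(\cF)$. Since $\delta$ is decreasing and non-negative, Propositions \ref{prop_iso} and \ref{prop_open} show that the entropies of these boundaries form exactly the set $(h_1,h_2]$. For any other $\mu$-boundary $\cF$, Proposition \ref{prop_gap} applied to $\cF\vee\cX$ gives, together with \eqref{eq_deltabound},
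\[
|h(\cF)-h_2|\ge d\log2-\log(9p^2)>\log(9p^2)+1\ge\delta_*+1 .
\]
This proves the first assertion. Non-compactness follows, since $h$ is continuous by Corollary \ref{cor_bnd}.
\end{proof}

\section{Proofs of Propositions \ref{prop_gap} and \ref{prop_iso}}

\subsection{Proof of Proposition \ref{prop_gap}}
We adapt the usual argument for intermediate factors of a group extension. Let $\cG\supset\cX$ be a $\mu$-boundary, and let $\nu_b$ be the conditional measures of $\nu$ given $\cG$. The fibres of $(\phi,z)$ are the $K$-orbits. So $\nu_b$ is the image of a probability measure $m_b$ on $K$ under $k\mapsto bk$. For almost every $b$,
\begin{equation}\label{eq_m}
m_{bk}=k^{-1}m_b\quad\text{for $m_b$-almost every $k$}.
\end{equation}
Also $m_b(K_0)>0$, since this is the conditional probability of the observed value of the countably valued variable $\zeta_{<0}$. Let $m_b^0$ be the normalized restriction of $m_b$ to $K_0$.

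For $g\in\Gamma$, the measure $g\nu_b$ is proportional to $\rho_g\nu_{gb}$, where $\rho_g=dg\nu/d\nu>0$. Let $g\in N\rtimes\Lambda$. As $g$ commutes with $K$, the measure $m_b(dk)$ is proportional to $\rho_g(gbk)\,m_{gb}(dk)$. Moreover, both $\nu$ and $g\nu$ are $K_0$-invariant, so $\rho_g$ can be chosen $K_0$-invariant. Thus $\supp m_{gb}=\supp m_b$ and $m^0_{gb}=m^0_b$. By Lemma \ref{lem_poi}(iii), both $\Sigma=\supp m_b$ and $m^0=m^0_b$ are almost everywhere constant. Taking $g=t$ shows that $t\Sigma=\Sigma$.

By \eqref{eq_m}, the stabilizer of $\Sigma$ under translations, which is a closed subgroup, contains $\Sigma$. So $\Sigma$ is a closed subgroup. Likewise $m^0$ is invariant under its support $\Sigma_0=\Sigma\cap K_0$, so it is the Haar measure of $\Sigma_0$.

Since $p$ is odd, the closed $t$-invariant subgroup $\Sigma$ is the product of a subspace of $\bF_p((t))^2$ and a subspace of $\bF_2((t))$. Let $r\le2$ and $r'\le1$ be their dimensions. For $n\ge0$, given $\cG$ and $\zeta_{<0}$, the variable $\zeta_{<n}$ is uniform on $[\Sigma_0:t^n\Sigma_0]=(p^r2^{r'})^n$ values. Lemma \ref{lem_rate}, with $y_i=\zeta_i$, gives
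\[
h(\cG)=h(\cB_B)-d\log(p^r2^{r'}).
\]

By the $K_0$-invariance of $\nu$, the pair $(r,r')$ is $(2,1)$ for $\cX$ and $(0,1)$ for $\cY$. This gives the first assertion, and also the second one when $(r,r')\ne(0,1)$. If $(r,r')=(0,1)$, then $(\phi,c)$ is constant on $b\Sigma$, so $\cG\supset\cY$. As $h(\cG)=h(\cY)$, Corollary \ref{cor_bnd} applied to a constant sequence shows that $\cG=\cY$. \qed

\subsection{Proof of Proposition \ref{prop_iso}}
We realize $\cY$ on the space $B'$ of triples $(\phi,c,z)$. The key point is that the action on $B'$ is not free. For $v\in V$, let $\iota_{i,v}\in N$ be the element $(2v,0,-1)$ at level $i$. It acts by
\[
(\phi_i,c_i)\mapsto\big(2v-\phi_i,\,c_i-2\omega(v,\phi_i)\big),
\]
and so fixes every point with $\phi_i=v$. If $g\in N$ has the coordinate $(u,c,\eps)$ at level $i$, then
\begin{equation}\label{eq_conj}
g\,\iota_{i,v}\,g^{-1}=\iota_{i,u+\eps v}.
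\end{equation}
Indeed, $(2v,0,-1)$ is the conjugate of $(0,0,-1)$ by any element of $L$ with first coordinate $v$.

Let $\cF\vee\cX=\cY$, and let $\pi:B'\to Y$ be a factor map realizing $\cF$. After discarding an invariant null set, $\pi$ is equivariant everywhere and $(\pi,\phi)$ is injective. For $b'\in B'$ and $y=\pi(b')$, put
\[
\Fix_i(y)=\{v\in V:\iota_{i,v}\,y=y\}.
\]
This set contains $\phi_i$. By \eqref{eq_conj}, it is closed under $(v,v')\mapsto2v-v'$. Hence $W_i=\Fix_i(y)-\phi_i$ contains $0$, is symmetric, and satisfies $W_i+2W_i\subset W_i$. As $p$ is odd, $W_i$ is a subspace. By construction, the coset $\phi_i+W_i=\Fix_i(y)$ is $\cF$-measurable.

By \eqref{eq_conj}, $W_i$ is an $N$-invariant function of $b'$, hence a function of $z$. Conjugating by $(q,j)\in Q$ gives $W_{i+j}(qz)=qW_i(z)$. So the $W_i$ are all equal to a single field $W$.

For $w\in W(z)$, the stabilizer of $y$ contains $\iota_{i,\phi_i+w}\,\iota_{i,\phi_i}$, which has the form $(2w,*,1)$. Taking commutators, we see that it contains $(0,8\omega(w,w'),1)$ at level $i$, for all $w,w'\in W(z)$. This element preserves both $\pi(b')$ and $\phi$, so it fixes $b'$. But it adds $8\omega(w,w')$ to $c_i$. Hence $W$ is isotropic.

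Conversely, let $W$ be isotropic. Then $\widetilde W(z)=W(z)\times\{0\}\times\{\pm1\}$ is a subgroup of $L$, and the cosets
\[
y_i=\zeta_i\widetilde W(z)=\{(\phi_i+w,\,c_i+\omega(\phi_i,w),\,\pm1):w\in W(z)\}
\]
generate a $\mu$-boundary $\cF$ with $\cX_W\subset\cF\subset\cY$. Together, $y_i$ and $\phi_i$ determine $c_i$, so $\cF\vee\cX=\cY$. Given $\phi_i+W(z)$, there are $p^2$ possibilities for $y_i$. Lemma \ref{lem_rate} therefore gives $h(\cF)\le h(\cX_W)+2d\log p$. By Proposition \ref{prop_gap}, this says that $\delta(\cF)\ge\delta(\cX_W)$. The reverse inequality holds since $\delta$ is decreasing. \qed

\section{Proof of Proposition \ref{prop_open}}

For a measurable set $E\subset\partial\Lambda$, we call $(q,i)$ an \emph{$E$-site} if $q^{-1}z\in E$. The sequence $z^{(k)}=q_k^{-1}z$ is stationary and ergodic, being a factor of the sequence of steps. Each $z^{(k)}$ has law $\lambda$, and is independent of $x_0,\dots,x_k$ together with the whole walk $(j_n)$.

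Let $\ell$ be a measurable map from $\partial\Lambda$ to the set of lines in $\bF_p^2$. We call $(q,i)$ \emph{lit} if $\phi_i(q)\notin\ell(q^{-1}z)$, and let $\chi$ be the set of lit sites. By Lemma \ref{lem_poi}(i), given $\bx$, the set $\chi$ is obtained by keeping each site of $R$ independently with probability $1-1/p$. In particular, the joint law of $(\bx,\chi)$ does not depend on $\ell$.

The following estimate is the main ingredient. It is essential that the bound is linear in $\lambda(E)$.

\begin{lemma}\label{lem_code}
There is an absolute constant $C_1$ such that, for every $\ell$, every $E$ and every random set $S\subset R$ consisting of $E$-sites,
\[
\varlimsup_n\frac dn\sum_{i=1}^{n-1}H(S_i\mid z,\chi_{<i})\le C_1\lambda(E).
\]
\end{lemma}

\subsection{Proof of Proposition \ref{prop_open} assuming Lemma \ref{lem_code}}
We proceed in five steps.

\smallskip
\noindent\emph{Step 1: A decomposition of the entropy.}
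Let $W$ be a field on which $\omega_0$ vanishes. Put
\[
E_W=\{z:W(z)\cap P_e=0\}\qquad\text{and}\qquad\beta=\lambda(E_W).
\]
We call the $E_W$-sites \emph{bad} and the others \emph{good}. If $(q,i)$ is good, then $W(z)\cap P_q$ is a line. Pairing with this line under $\omega_0$ shows that it contains $w(q)$ for every $w\in W(z)$. Choose $\ell$ so that $\ell(z)=W(z)\cap P_e$ outside $E_W$. Then $\phi_i+W(z)$ determines the good lit sites of level $i$.

If $\beta<1$, the ergodic theorem shows that $R$ contains infinitely many good sites. Infinitely many of them are lit, and these determine $z$. So $\cZ\subset\cX_W$. This also holds for $W=0$. In these cases, Lemma \ref{lem_rate} gives
\begin{equation}\label{eq_A}
\delta(\cX_W)=h(\cX)-h(\cZ)-\lim_n\frac dnA_n(W),\qquad A_n(W):=H(\phi_{<n}+W\mid z),
\end{equation}
where $\phi_{<n}+W$ stands for $(\phi_i+W(z))_{i<n}$. Define
\[
J_n(W)=\E\sum_{i<n}\Big(|R_i|-\dim\big(W(z)\cap V(R_i)\big)\Big).
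\]
Each summand is non-negative, because $\omega_0$ is non-degenerate on the $2|R_i|$-dimensional space $V(R_i)$. Conditioning on $\bx$ and using Lemma \ref{lem_poi}(i), we get
\begin{equation}\label{eq_split}
A_n(W)=\big(\E|R_{<n}|+J_n(W)\big)\log p+I(\phi_{<n}+W;\bx\mid z).
\end{equation}

\smallskip
\noindent\emph{Step 2: The value $\delta_*$.}
For any $\ell$ and $E$, the form $\omega_0$ vanishes on the field
\[
W_{\ell,E}(z)=\bigoplus_{q\,:\,q^{-1}z\notin E}q\,\ell(q^{-1}z),
\]
where lines are viewed as subspaces of $P_e$. Take $W=W_{\ell,\emptyset}$, so that $J_n(W)=0$. Given $\bx$ and $\chi$, the classes of $\phi_i(q)$ modulo $\ell(q^{-1}z)$ are independent and uniform among the non-zero classes at the lit sites, and zero elsewhere. So the mutual information in \eqref{eq_split} equals $I_n:=I(\chi_{<n};\bx\mid z)$, and
\begin{equation}\label{eq_ref}
A_n(W_{\ell,\emptyset})=\E|R_{<n}|\log p+I_n .
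\end{equation}
Hence $\delta_*:=\delta(\cX_{W_{\ell,\emptyset}})$ does not depend on $\ell$. Adding $\bx$ to the conditioning in \eqref{eq_delta} shows that
\begin{equation}\label{eq_low}
\delta_*\ge\varlimsup_n\frac dn\,\E|R_{<n}|\log p .
\end{equation}

\smallskip
\noindent\emph{Step 3: If $p$ is large and $\beta>0$, then $\delta(\cX_W)<\delta_*$.}
Let $\theta>0$ be the probability that the walk on $\bZ$ with equally likely steps $2$ and $-1$, started at $0$, is positive at all positive times. Compare $(j_n)$ with this walk, forwards and backwards from time $k$. We find that, with probability at least $\theta^2$, the level $j_k$ is visited only at time $k$. Independently of this, $x_k$ is bad with probability $\beta$. When both events occur, the summand of $J_n(W)$ at level $j_k$ equals $1$. The law of large numbers now gives
\begin{equation}\label{eq_gain}
\varliminf_n\frac dnJ_n(W)\ge\theta^2\beta .
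\end{equation}

Suppose that $0<\beta<1$. Since $\phi_{<n}+W$ determines the good part of $\chi_{<n}$, the chain rule gives
\begin{align*}
I(\phi_{<n}+W;\bx\mid z)&\ge I_n-H(\chi^{\rm bad}_{<n}\mid z,\chi^{\rm good}_{<n})\\
&\ge I_n-\sum_{i=1}^{n-1}H(\chi^{\rm bad}_i\mid z,\chi_{<i})-H(\zeta_{<1}).
\end{align*}
Combining this with Lemma \ref{lem_code}, \eqref{eq_A}--\eqref{eq_ref} and \eqref{eq_gain}, we obtain
\[
\delta(\cX_W)\le\delta_*-\beta\,(\theta^2\log p-C_1).
\]

Suppose that $\beta=1$. Given $\cX_W$ and $R_i$, the vector $\phi_i$ lies in a known coset of $W(z)\cap V(R_i)$. So
\[
H(\phi_{<n}\mid\cX_W)\le H(R_{<n})+\big(\E|R_{<n}|-J_n(W)\big)\log p .
\]
By \eqref{eq_delta}, \eqref{eq_R}, \eqref{eq_low} and \eqref{eq_gain}, it follows that $\delta(\cX_W)\le\delta_*+\log9-\theta^2\log p$.

We choose $p_0$ with $\theta^2\log p_0>\max(C_1,\log9)$. For $p\ge p_0$, we then have $\delta(\cX_W)<\delta_*$ in both cases. Taking $W=0$ shows that $\delta_*>0$.

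\smallskip
\noindent\emph{Step 4: Every isotropic field has $\beta>0$.}
Otherwise $\ell(z)=W(z)\cap P_e$ is a line for almost every $z$. For $s\in\{s_1,s_2\}$, $v\in P_e$ and $w\in P_s$, we have $\omega_1(v,w)=v(e)\cdot w(s)$. Hence $\ell(s^{-1}z)=\ell(z)^\perp$. So $\ell$ is invariant under the words of even length, and is constant by Lemma \ref{lem_poi}(iii). Then $\ell=\ell^\perp$, which is impossible because $-1$ is not a square modulo $p$.

By Step 3, we conclude that $\delta(\cX_W)\in[0,\delta_*)$ for every isotropic field $W$.

\smallskip
\noindent\emph{Step 5: Every value in $[0,\delta_*)$ occurs.}
Fix $\ell$, let $E\subset E'$, and let $S$ be the set of $(E'\setminus E)$-sites in $R$. Given $z$, the variable $\phi_{<n}+W_{\ell,E}$ determines $\chi_{<n}$. To determine $\phi_{<n}+W_{\ell,E'}$, it suffices to know in addition $S_{<n}$ and the values of $\phi$ on it. Therefore
\[
0\le A_n(W_{\ell,E'})-A_n(W_{\ell,E})\le\sum_{i=1}^{n-1}H(S_i\mid z,\chi_{<i})+2\,\E|S_{<n}|\log p+O(1).
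\]
We have $\E|S_{<n}|\le\lambda(E'\setminus E)\sum_k\Pb(j_k<n)$. So Lemma \ref{lem_code}, \eqref{eq_times} and \eqref{eq_A} give
\begin{equation}\label{eq_lip}
0\le\delta(\cX_{W_{\ell,E}})-\delta(\cX_{W_{\ell,E'}})\le(C_1+2\log p)\,\lambda(E'\setminus E).
\end{equation}

For $r\ge1$, let $n_r(z)$ be the number of letters of $z$ before the first occurrence of the word $s_1^r$; it is finite almost everywhere. Let $E_r=\{n_r=0\}$, so that $\lambda(E_r)\to0$. Let $\ell_r(z)$ be the first or the second coordinate axis, according to the parity of $n_r(z)$.

If $q$ and $q'$ are neighbours in the Cayley tree of $\Lambda$, then one of the words $q^{-1}z$ and $q'^{-1}z$ is obtained from the other by deleting the first letter. If neither lies in $E_r$, their values of $n_r$ differ by one, so the two lines are orthogonal. Hence $W_{\ell_r,E}$ is isotropic for every $E\supset E_r$.

Since $\lambda$ has no atoms, we can let $E$ increase from $E_r$ to $\partial\Lambda$ with continuously varying measure. By \eqref{eq_lip}, the number $\delta(\cX_{W_{\ell_r,E}})$ then varies continuously. It starts at a value of at least $\delta_*-(C_1+2\log p)\lambda(E_r)$, and ends at $\delta(\cX)=0$. Letting $r\to\infty$ finishes the proof. \qed

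\subsection{Proof of Lemma \ref{lem_code}}
Let $\kappa=\sum_{r\ge1}2^{-r}\bar\mu^{*r}$. For a site $x$ of level $i\ge1$, put
\[
\pi(x)=\min\Big(\frac12,\sum_{y\in\chi_{<i}\cup\{x_0\}}\kappa(y^{-1}x)\Big).
\]
Given $z$ and $\chi_{<i}$, consider the random set which contains each $E$-site $x$ of level $i$ independently with probability $\pi(x)$. It is finite, since $\chi_{<i}$ is finite. The conditional entropy of $S_i$ is at most its cross-entropy with respect to the law of this set. Since $-\log(1-u)\le2u$ for $0\le u\le1/2$, summing over $i$ gives
\begin{equation}\label{eq_cross}
\sum_{i=1}^{n-1}H(S_i\mid z,\chi_{<i})\le\sum_{k\ge1}\E\Big[1_{\{1\le j_k<n\}}1_E(z^{(k)})\log\frac1{\pi(x_k)}\Big]+2\,\E\sum_x\pi(x),
\end{equation}
where $x$ runs over the $E$-sites of levels $1,\dots,n-1$.

We first bound the last sum. Every $y$ which contributes to it equals some $x_k$ with $j_k<n$. The site $x_k(q,j)$ is an $E$-site exactly when $z^{(k)}\in qE$. Hence
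\[
\E\sum_x\pi(x)\le\sum_k\Pb(j_k<n)\sum_{(q,j)\in Q}\kappa(q,j)\,\lambda(qE)=\lambda(E)\sum_k\Pb(j_k<n).
\]
The equality holds because the projection of $\kappa$ to $\Lambda$ is symmetric and $\lambda$ is stationary for it.

For the first sum, let $\tau_k$ be the least $r\ge1$ such that either $r=k$, or $x_{k-r}$ is lit and $j_{k-r}<j_k$. Each step of $\bx$ has probability $1/8$, so $\pi(x_k)\ge16^{-\tau_k}$ whenever $j_k\ge1$. The conditional law of $\tau_k$ given $\bx$ only depends on $x_0,\dots,x_k$. Thus $(\tau_k,j_k)$ is independent of $z^{(k)}$.

We claim that $\E\tau_k^2\le C_2^2$ for an absolute constant $C_2$. Extend $r\mapsto j_k-j_{k-r}$ to an infinite walk with steps $M$ and $-1$, and let $\sigma_1<\sigma_2<\cdots$ be its strict ascending ladder epochs. The sites $x_{k-\sigma_l}$ with $\sigma_l\le k$ have distinct levels below $j_k$, so they are lit independently with probability $1-1/p\ge1/2$. Hence $\tau_k$ is stochastically dominated by $\sigma_G$, where $G$ is an independent geometric variable with parameter $1/2$. The increments of $(\sigma_l)$ are identically distributed, so $\E\sigma_G^2\le\E G^2\,\E\sigma_1^2$. Finally, $\sigma_1$ is dominated by the corresponding time for the steps $2$ and $-1$, which has an exponential tail. This proves the claim.

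By independence and the Cauchy--Schwarz inequality, the first sum on the right of \eqref{eq_cross} is at most
\[
\lambda(E)\,C_2\log16\,\sum_k\Pb(j_k<n)^{1/2}.
\]
In view of \eqref{eq_times}, the lemma holds with $C_1=C_2\log16+2$. \qed

\end{document}
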